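\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tab}{\widetilde{T}_{\alpha,\beta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The $\ell^{1}$-index by averaging]
{A short computation of the $\ell^{1}$-index of Tsirelson type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Tab$ be the Tsirelson type space built over the Schreier norm of
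$\cS_{\alpha}$ by means of $\cS_{\beta}$-admissible sums, where
$\alpha,\beta<\omega_{1}$ and $\beta\neq0$. Leung and Tang proved that
its Bourgain $\ell^{1}$-index and its block $\ell^{1}$-index both equal
$\omega^{\alpha+\beta\cdot\omega}$. We give a short, self-contained
proof. The upper bound is obtained by averaging inside the given tree,
which need not be a block tree.
\end{abstract}
\maketitle

Bourgain's index $I(X)$ \cite{B} records how large a tree of uniformly
$\ell^{1}$ sequences a Banach space $X$ can hold. If $X$ has a basis,
admitting only block sequences gives a second index $I_{b}(X)$. Judd and
Odell \cite{JO} computed both for the spaces $T(\cS_{\beta},\frac12)$,
using an ordinal form of James's blocking argument. Leung and Tang
\cite{LT} treated the larger class of spaces $\Tab$ and found that
$I(\Tab)=I_{b}(\Tab)=\omega^{\alpha+\beta\cdot\omega}$. They dominate
block sequences by subsequences of the basis of an auxiliary space, and
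determine the Cantor--Bendixson derivatives of composite families. They
then invoke Gasparis's dichotomy \cite{G}, the special convex
combinations of \cite{OTW}, and the comparison of $I$ with $I_{b}$ from
\cite{JO}. Their sequel \cite{LT2} extends the method to mixed Tsirelson
spaces; see also \cite{C1}. Upper bounds of this kind can also be
approached through the relation between $\ell^{1}$-indices and the Szlenk
index \cite{AJO}, combined with Causey's theorem on the Szlenk index of a
convex hull \cite{C2}.

We prove the theorem of Leung and Tang without any of these tools. The
upper bound comes from two statements about convex combinations that are
thinly spread with respect to a Schreier family: they have small norm
(Proposition \ref{small}), and every tree of large order produces one
(Proposition \ref{exist}). These combinations are a variant of the
special convex combinations of \cite{AD} and the repeated averages of
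\cite{AMT}, and the averaging step is the one familiar from Schreier
spaces (compare \cite{JO,AJO}). The saving comes from carrying out that
step in the tree itself, on vectors that are not required to be
successive. The lower bound uses the same trees as \cite{LT}.

Scalars are real and $\N=\{1,2,\dots\}$. A \emph{family} is a collection
of finite subsets of $\N$. A sequence $E_{1},\dots,E_{j}$ of nonempty
finite sets is \emph{successive} if $\max E_{i}<\min E_{i+1}$ for $i<j$.
It is \emph{$\cM$-admissible} if, in addition,
$\{\min E_{1},\dots,\min E_{j}\}\in\cM$. The family $\cM[\cN]$ consists
of $\emptyset$ and the unions of $\cM$-admissible sequences of members of
$\cN$. With the convention $\min\emptyset=\infty$, the \emph{diagonal} of
a sequence of families is
\[
\Delta(\cG_{j})=\{F:F\in\cG_{j}\text{ for some }j\leq\min F\}.
\]
The Schreier classes \cite{AA} are $\cS_{0}=\{F:|F|\leq1\}$,
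$\cS_{1}=\{F:|F|\leq\min F\}$, $\cS_{\gamma+1}=\cS_{1}[\cS_{\gamma}]$
and, for a countable limit ordinal $\gamma$,
$\cS_{\gamma}=\Delta(\cS_{\gamma_{j}})$, where $(\gamma_{j})$ is any
fixed sequence strictly increasing to $\gamma$.\footnote{This is the
standard definition. In the limit case, the arXiv version of \cite{LT}
has the misprint $|F|$ for $\min F$.} It will help to allow all choices
of these sequences at once.

\begin{definition}
The \emph{Schreier families of level $\xi$}, $\xi<\omega_{1}$, are
defined recursively. The only one of level $0$ is $\cS_{0}$. Those of
level $\xi+1$ are the families $\cS_{1}[\cG]$ with $\cG$ of level $\xi$.
Those of limit level $\xi$ are the families $\Delta(\cG_{j})$, where the
$\cG_{j}$ are Schreier families of levels strictly increasing to $\xi$.
\end{definition}

By induction, a Schreier family contains all singletons, is
\emph{hereditary} (closed under taking subsets), and is \emph{spreading}
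(closed under moving the elements of a set to the right, in order).

Fix countable ordinals $\alpha$ and $\beta\neq0$. As in \cite{LT}, put
\[
\cF_{0}=\cS_{\alpha},\qquad\cF_{n+1}=\cS_{\beta}[\cF_{n}].
\]
Such composite families are usually compared with the classes
$\cS_{\gamma}$ by passing to a subsequence of $\N$, as in \cite{OTW}.
The definition above makes this unnecessary.

\begin{lemma}\label{level}
$\cF_{n}$ is a Schreier family of level $\alpha+\beta\cdot n$.
\end{lemma}

\begin{proof}
Let $\cF$ be a Schreier family of level $\xi$. Directly from the
definitions,
\[
\cS_{0}[\cF]=\cF,\qquad
\cS_{\gamma+1}[\cF]=\cS_{1}\bigl[\cS_{\gamma}[\cF]\bigr],\qquad
\cS_{\gamma}[\cF]=\Delta\bigl(\cS_{\gamma_{j}}[\cF]\bigr)
\quad(\gamma\text{ a limit}).
\]
By induction on $\gamma$, therefore, $\cS_{\gamma}[\cF]$ is a Schreier
family of level $\xi+\gamma$. Apply this $n$ times with $\gamma=\beta$.
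\end{proof}

Let $(e_{k})$ be the unit vector basis of the space $c_{00}$ of finitely
supported sequences, and write $Ex=\sum_{k\in E}x(k)e_{k}$. The space
$\Tab$ is the completion of $c_{00}$ under the norm satisfying
\begin{equation}\label{norm}
\|x\|=\max\Bigl\{\sup_{G\in\cS_{\alpha}}\sum_{k\in G}|x(k)|,\
\frac12\sup\sum_{i=1}^{j}\|E_{i}x\|\Bigr\},
\end{equation}
where $E_{1},\dots,E_{j}$ runs through the $\cS_{\beta}$-admissible
sequences. We have $\|e_{k}\|=1$ and
\begin{equation}\label{lower}
\|x\|\geq2^{-n}\sum_{k\in F}|x(k)|\qquad(x\in c_{00},\ F\in\cF_{n}).
\end{equation}
Indeed, the case $n=0$ is part of (\ref{norm}). If $F$ is the union of an
$\cS_{\beta}$-admissible sequence of sets $F_{i}\in\cF_{n}$, then
$\|x\|\geq\frac12\sum_{i}\|F_{i}x\|$, which gives the inductive step.

Let $B=\{y\in c_{00}:\|y\|\leq1\}$. We say that a set $F$ \emph{hits}
$y\in c_{00}$ if $F$ meets the smallest interval of $\N$ containing
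$\supp y$. No set hits $0$.

\begin{definition}
Let $\cF$ be a family and $\eps>0$. An \emph{$(\cF,\eps)$-average} is a
vector that can be written as a finite convex combination
$\sum_{i}a_{i}y_{i}$ of elements of $B$ in such a way that
\[
\sum_{i\,:\,F\text{ hits }y_{i}}a_{i}\leq\eps
\qquad\text{for every }F\in\cF.
\]
We call the sum on the left the \emph{weight hit by $F$}.
\end{definition}

The next estimate uses the standard device of cutting off the
construction of a norming functional at depth $n$.

\begin{proposition}\label{small}
Every $(\cF_{n},\eps)$-average has norm at most $2^{-n}+\eps$.
\end{proposition}

\begin{proof}
Let $W$ be the smallest set of functionals that contains
$\sum_{k\in G}\pm e_{k}^{*}$ for all nonempty $G\in\cS_{\alpha}$, and
contains $\frac12(f_{1}+\dots+f_{j})$ whenever $f_{1},\dots,f_{j}\in W$
have $\cS_{\beta}$-admissible supports. This is the usual norming set.
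By (\ref{norm}), its members have norm at most $1$. Also, each nonzero
$x\in c_{00}$ satisfies $\|x\|=f(x)$ for some $f\in W$ with
$\supp f\subseteq\supp x$. This is clear if the first term of
(\ref{norm}) equals $\|x\|$. Otherwise $\|x\|=\frac12\sum_{i}\|E_{i}x\|$
for an admissible sequence with all $E_{i}x\neq0$. No $E_{i}x$ can equal
$x$, so induction on $|\supp x|$ gives a functional $f_{i}$ for each
$E_{i}x$. As $\cS_{\beta}$ is spreading, we may take
$f=\frac12\sum_{i}f_{i}$.

We claim that for all $n\geq0$ and $f\in W$ there is $F\in\cF_{n}$ such
that $\min\supp f\in F\subseteq\supp f$ and
\[
|f(y)|\leq2^{-n}\qquad\text{for every $y\in B$ not hit by $F$.}
\]
For $n=0$, take $F=\{\min\supp f\}$. Assume the claim for $n$, and let
$f\in W$. If $\supp f\in\cS_{\alpha}$, take $F=\supp f$, noting that
$\cS_{\alpha}\subseteq\cF_{n+1}$. Otherwise
$f=\frac12(f_{1}+\dots+f_{j})$ as above. Choose $F_{i}\in\cF_{n}$ for
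each $f_{i}$. These sets are $\cS_{\beta}$-admissible, so their union $F$
lies in $\cF_{n+1}$. An interval that avoids $F$ contains none of the
points $\min\supp f_{i}$, and so meets the support of at most one
$f_{i}$. Hence $|f(y)|\leq\frac12\cdot2^{-n}$ if $y\in B$ is not hit by
$F$. This proves the claim.

Now let $x=\sum_{i}a_{i}y_{i}$ be a nonzero $(\cF_{n},\eps)$-average.
Choose $f\in W$ with $f(x)=\|x\|$, and $F\in\cF_{n}$ as in the claim. The
terms hit by $F$ contribute at most $\eps$ to $f(x)$, and the others at
most $2^{-n}$.
\end{proof}

We turn to trees. A \emph{tree} on a set $A$ is a set $T$ of nonempty
finite sequences in $A$, called \emph{nodes}, that is closed under taking
nonempty initial segments. Deleting the maximal nodes gives $D(T)$.
Iterating, with intersections at limit stages, gives $D^{\eta}(T)$. The
\emph{order} $o(T)$ is the least $\eta$ with $D^{\eta}(T)=\emptyset$, or
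$\infty$ if there is none. Write $st$ for concatenation, and put
$T_{s}=\{t\neq\emptyset:st\in T\}$. By induction,
$D^{\eta}(T)=\{s\in T:o(T_{s})\geq\eta\}$ and
$D^{\zeta}(D^{\eta}(T))=D^{\eta+\zeta}(T)$. Hence, for ordinals
$\eta\geq0$ and $\lambda\geq1$,
\begin{equation}\label{add}
o(T)\geq\eta+\lambda\iff
\text{the tree }\{s\in T:o(T_{s})\geq\eta\}
\text{ has order at least }\lambda.
\end{equation}
For a finite sequence $s=(x_{1},\dots,x_{p})$ of vectors, let
\[
\Sigma(s)=\Bigl\{\sum_{i=1}^{p}b_{i}x_{i}:\sum_{i=1}^{p}|b_{i}|=1\Bigr\}.
\]
A tree $T$ \emph{produces} $x$ if $x\in\Sigma(s)$ for some $s\in T$. An
\emph{$\ell^{1}$-$K$ tree} on a Banach space $X$ is a tree on the unit
sphere of $X$ that produces only vectors of norm at least $1/K$. The
supremum of the orders of these trees is $I(X,K)$. Allowing only trees
whose nodes are block sequences of a given basis, here $(e_{k})$, we get
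$I_{b}(X,K)$. The indices $I(X)$ and $I_{b}(X)$ are the respective
suprema over $1\leq K<\infty$.

Identify finite subsets of $\N$ with increasing sequences. The following
lemma is the easy half of a computation of Alspach and Argyros
\cite[Proposition 4.10]{AA}.

\begin{lemma}\label{large}
Let $\cF$ be a Schreier family of level $\xi$, and let $m\in\N$. The
nonempty members of $\cF$ contained in $[m,\infty)$ form a tree of order
at least $\omega^{\xi}$.
\end{lemma}

\begin{proof}
We use induction on $\xi$, the case $\xi=0$ being clear. If
$\cF=\Delta(\cG_{j})$, then for each $j\geq m$ the tree contains the
nonempty members of $\cG_{j}$ that lie in $[j,\infty)$. This settles the
limit case.

Let $\cF=\cS_{1}[\cG]$ with $\cG$ of level $\eta$. Let $R(k,l)$ be the
tree of nonempty subsets of $[l,\infty)$ that are unions of at most $k$
successive members of $\cG$. Then $o(R(1,l))\geq\omega^{\eta}$, and
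$R(k+1,l)_{s}\supseteq R(k,1+\max s)$ for each $s\in R(1,l)$. By
(\ref{add}) and induction on $k$, $o(R(k,l))\geq\omega^{\eta}\cdot k$ for
all $k$ and $l$. Our tree contains $R(k,k)$ for every $k\geq m$, so its
order is at least $\omega^{\eta+1}$.
\end{proof}

In the next proposition, nothing is assumed about the supports of the
vectors in the tree. Their position is controlled by a dimension count at
level $0$, the same one that Judd and Odell \cite{JO} use to compare $I$
with $I_{b}$.

\begin{proposition}\label{exist}
Let $\cF$ be a finite union of Schreier families of levels at most $\xi$,
and let $\eps>0$. Every tree $T$ on $B$ with $o(T)\geq\omega^{\xi+2}$
produces an $(\cF,\eps)$-average.
\end{proposition}

\begin{proof}
Assume the result for all ordinals less than $\xi$. Put
$\lambda=\omega^{\xi+1}$ and $\cF^{[m]}=\{F\in\cF:\min F\leq m\}$.

\smallskip
\textbf{Step 1.} \emph{For each $m\in\N$, every tree on $B$ of order at
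least $\lambda$ produces an $(\cF^{[m]},\eps/2)$-average.}

Suppose $\xi=0$. The tree has a node $s$ of length $m+1$, so some
$y\in\Sigma(s)\subseteq B$ vanishes on the first $m$ coordinates. No
member of $\cF^{[m]}=\{\{1\},\dots,\{m\}\}$ hits $y$. Thus $y$, as a
convex combination with one term, is the required average.

Suppose $\xi>0$. Among the families making up $\cF$, keep $\cS_{0}$,
replace each $\cS_{1}[\cH]$ by $\cH$, and replace each $\Delta(\cH_{j})$
by $\cH_{1}\cup\dots\cup\cH_{m}$. The result is a finite union $\cG$ of
Schreier families of levels at most $\eta$, for some $\eta<\xi$. Each
member of $\cF^{[m]}$ is a union of at most $m$ members of $\cG$, so
every $(\cG,\eps/(2m))$-average is an $(\cF^{[m]},\eps/2)$-average. Since
$\lambda\geq\omega^{\eta+2}$, the inductive hypothesis supplies one.

\smallskip
\textbf{Step 2.} \emph{Averaging along a node of $T$.}

Fix an integer $k\geq2/\eps$. Let $s_{0}$ be the empty sequence, so that
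$o(T_{s_{0}})=o(T)\geq\lambda\cdot k$, and let $m_{1}=1$. Suppose that
$1\leq j\leq k$ and that $m_{j}$ and $s_{j-1}$ have been chosen, with
$o(T_{s_{j-1}})\geq\lambda\cdot(k-j+1)$. By (\ref{add}), the tree
\[
\{t\in T_{s_{j-1}}:o(T_{s_{j-1}t})\geq\lambda\cdot(k-j)\}
\]
has order at least $\lambda$. By Step 1, it has a node $t_{j}$ such that
$\Sigma(t_{j})$ contains an $(\cF^{[m_{j}]},\eps/2)$-average
$z_{j}=\sum_{i}a_{ji}y_{ji}$. Put $s_{j}=s_{j-1}t_{j}$, and choose
$m_{j+1}\geq m_{j}$ so that all the $y_{ji}$ are supported in
$[1,m_{j+1}]$. After $k$ steps we have $s_{k}=t_{1}\cdots t_{k}\in T$ and
\[
z=\frac1k\sum_{j=1}^{k}z_{j}
=\sum_{j,i}\frac{a_{ji}}{k}\,y_{ji}\in\Sigma(s_{k}).
\]
Suppose that $F\in\cF$ hits some $y_{ji}$, and take the least such $j$.
Then $\min F\leq m_{j+1}$, so $F\in\cF^{[m_{l}]}$ for all $l>j$. The
weight hit by $F$ in $z_{l}$ is therefore $0$ for $l<j$, at most $1$ for
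$l=j$, and at most $\eps/2$ for $l>j$. In $z$ it is at most
$1/k+\eps/2\leq\eps$. Thus $z$ is an $(\cF,\eps)$-average.
\end{proof}

\begin{theorem}[Leung and Tang \cite{LT}]\label{main}
For all countable ordinals $\alpha$ and $\beta\neq0$,
\[
I(\Tab)=I_{b}(\Tab)=\omega^{\alpha+\beta\cdot\omega}.
\]
\end{theorem}

\begin{proof}
We show that, for every $n\in\N$,
\begin{equation}\label{bounds}
I_{b}(\Tab,2^{n})\geq\omega^{\alpha+\beta\cdot n}
\qquad\text{and}\qquad
I(\Tab,K)\leq\omega^{\alpha+\beta\cdot n+2}\quad\text{if }K<2^{n}.
\end{equation}
Since $I_{b}\leq I$ and $\beta\cdot n+2\leq\beta\cdot(n+2)$, the theorem
follows on taking suprema.

By (\ref{lower}), the sequences $(e_{k})_{k\in F}$ with
$\emptyset\neq F\in\cF_{n}$ form an $\ell^{1}$-$2^{n}$ tree of block
sequences. By Lemmas \ref{level} and \ref{large}, its order is at least
$\omega^{\alpha+\beta\cdot n}$.

Now let $T$ be any $\ell^{1}$-$K$ tree on $\Tab$, where $K<2^{n}$. Choose
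$\eps>0$ with $2^{-n}+2\eps<1/K$. For each unit vector $x$, fix
$x'\in B$ with $\|x-x'\|\leq\eps$. The map
$(x_{1},\dots,x_{p})\mapsto(x_{1}',\dots,x_{p}')$ takes $T$ onto a tree
$T'$ on $B$. It takes each $D^{\eta}(T)$ into $D^{\eta}(T')$, so
$o(T)\leq o(T')$. Every vector produced by $T'$ has norm at least
$1/K-\eps>2^{-n}+\eps$. By Proposition \ref{small}, none of these vectors
is an $(\cF_{n},\eps)$-average. Lemma \ref{level} and Proposition
\ref{exist} now give $o(T')<\omega^{\alpha+\beta\cdot n+2}$.
\end{proof}

The application made in \cite{LT} follows as it does there. For successor
exponents it quotes a result of \cite{AJO}: for $1\leq\gamma<\omega_{1}$,
the Schreier space $X_{\gamma}$, which is the completion of $c_{00}$
under the norm $\sup_{G\in\cS_{\gamma}}\sum_{k\in G}|x(k)|$, satisfies
$I(X_{\gamma})=\omega^{\gamma+1}$.

\begin{corollary}[\cite{LT}]
Let $0<\delta<\omega_{1}$. If the last exponent in the Cantor normal form
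of $\delta$ is zero or a successor, then $\omega^{\delta}$ is the
$\ell^{1}$-index of some Banach space.
\end{corollary}

\begin{proof}
If the last exponent is $\eta+1$, write
$\delta=\gamma+\omega^{\eta}\cdot\omega$ and apply Theorem \ref{main} to
$\widetilde{T}_{\gamma,\omega^{\eta}}$. If it is zero, then
$\delta=\gamma+1$. Take $X_{\gamma}$ if $\gamma\geq1$, and $\ell^{2}$ if
$\gamma=0$.
\end{proof}

\begin{remark}
The constant $\frac12$ in (\ref{norm}) may be replaced by any
$\theta\in(0,1)$. Inequality (\ref{lower}) and Proposition \ref{small}
then hold with $\theta^{n}$ in place of $2^{-n}$, by the same proofs.
Proposition \ref{exist} is valid for the unit ball of any norm on
$c_{00}$. Thus (\ref{bounds}) holds with $\theta^{-n}$ in place of
$2^{n}$, and both indices are again $\omega^{\alpha+\beta\cdot\omega}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} D. E. Alspach and S. A. Argyros, \emph{Complexity of weakly
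null sequences}, Dissertationes Math. \textbf{321} (1992), 1--44.

\bibitem{AJO} D. Alspach, R. Judd and E. Odell, \emph{The Szlenk index
and local $\ell_{1}$-indices}, Positivity \textbf{9} (2005), 1--44;
arXiv:math/0009250.

\bibitem{AD} S. A. Argyros and I. Deliyanni, \emph{Examples of asymptotic
$\ell_{1}$ Banach spaces}, Trans. Amer. Math. Soc. \textbf{349} (1997),
973--995.

\bibitem{AMT} S. A. Argyros, S. Mercourakis and A. Tsarpalias,
\emph{Convex unconditionality and summability of weakly null sequences},
Israel J. Math. \textbf{107} (1998), 157--193.

\bibitem{B} J. Bourgain, \emph{On convergent sequences of continuous
functions}, Bull. Soc. Math. Belg. S\'er. B \textbf{32} (1980), 235--249.

\bibitem{C1} R. M. Causey, \emph{Concerning the Szlenk index},
arXiv:1501.06885.

\bibitem{C2} R. M. Causey, \emph{The Szlenk index of injective tensor
products and convex hulls}, arXiv:1604.07875.

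\bibitem{G} I. Gasparis, \emph{A dichotomy theorem for subsets of the
power set of the natural numbers}, Proc. Amer. Math. Soc. \textbf{129}
(2001), 759--764.

\bibitem{JO} R. Judd and E. Odell, \emph{Concerning the Bourgain
$\ell_{1}$ index of a Banach space}, Israel J. Math. \textbf{108} (1998),
145--171; arXiv:math/9606209.

\bibitem{LT} D. H. Leung and W.-K. Tang, \emph{The $\ell^{1}$-indices of
Tsirelson type spaces}, Proc. Amer. Math. Soc. \textbf{131} (2003),
511--521; arXiv:math/0102175.

\bibitem{LT2} D. H. Leung and W.-K. Tang, \emph{The Bourgain
$\ell^{1}$-index of mixed Tsirelson space}, J. Funct. Anal. \textbf{199}
(2003), 301--331; arXiv:math/0110154.

\bibitem{OTW} E. Odell, N. Tomczak-Jaegermann and R. Wagner,
\emph{Proximity to $\ell_{1}$ and distortion in asymptotic $\ell_{1}$
spaces}, J. Funct. Anal. \textbf{150} (1997), 101--145.

\end{thebibliography}
\end{document}
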